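\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbf F}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\XFF}{X_{\mathrm{FF}}}

\title{Chai's Invariant-Ideal Problem\\over Every Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
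Let $F$ be a nonarchimedean local field of either characteristic, and let $D$ be the central division algebra of invariant $1/n$ over $F$. The group $\cO_D^\times$ acts on the deformation ring of a one-dimensional formal $\cO_F$-module of height $n$. We show that the height ideals are the only proper radical ideals stable under an open subgroup of $\SL_1(D)$. For $F=\Qp$ this is Chai's conjecture, which was proved in 2026. Our proof covers all local fields at once, including $\F_q((\pi))$, where the formal groups are additive and the stabilizer is not a $p$-adic Lie group.

The classification follows from a density theorem: in the special fiber, every orbit is analytically dense in its height stratum. We also prove that the diagonal orbit of a pair of points is dense in the product of their strata, unless the two points have the same rational Tate module inside the universal cover.
\end{abstract}

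\tableofcontents

\section{Statement and proof architecture}

Let $F$ be a nonarchimedean local field with ring of integers $\cO$, uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$. For $h\geq1$ let $H_h$ be the reduction modulo $\pi$ of the formal $\cO$-module with logarithm $\sum_{m\geq0}\pi^{-m}T^{q^{hm}}$. Thus
\[
[\pi]_{H_h}(T)=T^{q^h}.
\]
Over any field containing $\F_{q^h}$, the endomorphism ring of $H_h$ is the maximal order $\cO_{D_h}$ of a central division algebra $D_h$ of degree $h$ over $F$.

Fix $n\geq2$ and put $D=D_n$. Write $\SL_1(D)\subset\cO_D^\times$ for the kernel of the reduced norm. Let $k\supset\F_{q^n}$ be a perfect field, and let $\breve\cO$ be the complete unramified extension of $\cO$ with residue field $k$. The deformation ring of $H_n$ and its special fiber are
\[
R=\breve\cO[[u_1,\ldots,u_{n-1}]],\qquad A=R/(\pi).
\]
The coordinates are chosen so that the universal deformation $X$ satisfies
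\begin{equation}\label{eq:pi-series}
[\pi]_X(T)\equiv u_iT^{q^i}\pmod{\pi,u_1,\ldots,u_{i-1},T^{q^i+1}}
\qquad(1\leq i<n).
\end{equation}
The group $\cO_D^\times$ acts on $R$ and preserves the height ideals
\[
J_j=(u_1,\ldots,u_j)\subset A\quad(0\leq j<n),
\]
\[
I_0=(0),\qquad I_j=(\pi,u_1,\ldots,u_{j-1})\subset R\quad(1\leq j\leq n).
\]

Let $C$ be an algebraically closed field, complete for a nontrivial nonarchimedean absolute value, whose valuation ring $\cO_C$ contains $k$. Let $\m\subset\cO_C$ be the maximal ideal. A point $u\in\m^{n-1}$ gives a formal $\cO$-module $X_u$ over $\cO_C$. For $1\leq s<n$, the points at which $X_u$ has height $s$ over $C$ form the stratum
\[
\Sigma_s=\{u\in\m^{n-1}:u_1=\cdots=u_{s-1}=0,\ u_s\neq0\}.
\]
For $u\in\Sigma_s$ and $g\in\cO_D^\times$, write $u^g$ for the translate of $u$ and $x_g=u^g-u\in\m^{n-s}$ for the displacement. The orbit of $u$ under a subgroup $U$ is \emph{analytically dense} in $\Sigma_s$ if no nonzero convergent power series over $C$ in $n-s$ variables vanishes at $x_g$ for all $g\in U$ close to $1$. The same definition applies to diagonal orbits in a product of strata.

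The rational Tate module $\cT_u$ of $X_u$ is canonically a subspace of the universal cover of $H_n$; see Section \ref{sec:covers}. It therefore makes sense to ask whether $\cT_u=\cT_{u'}$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $F$ be any nonarchimedean local field, let $n\geq2$, and let $U$ be an open subgroup of $\SL_1(D)$.
\begin{enumerate}
\item A prime ideal of $A$ is $U$-stable if and only if it is one of $J_0,\ldots,J_{n-1}$.
\item A proper radical ideal of $R$ is $U$-stable if and only if it is one of $I_0,\ldots,I_n$.
\item The $U$-orbit of every $u\in\Sigma_s$ is analytically dense in $\Sigma_s$.
\item If $u\in\Sigma_s$ and $u'\in\Sigma_{s'}$ satisfy $\cT_u\neq\cT_{u'}$, then the diagonal $U$-orbit of $(u,u')$ is analytically dense in $\Sigma_s\times\Sigma_{s'}$.
\end{enumerate}
In particular, all four statements hold for open subgroups of $\cO_D^\times$.
\end{theorem}

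The problem of finding the invariant ideals goes back to Chai \cite{ChaiLT}. For $F=\Qp$, Barthel, Heard and Naumann \cite{BHN} solved it at height two and related it to the Hovey--Strickland conjecture. Solutions for $F=\Qp$ at all heights were given by Ma \cite{Ma} and by OpenAI \cite{OpenAI}; an independent one by N.~Li is reported in \cite{Ma}. For $n\geq3$ we know of no earlier proof of (1) or (2) over any other local field. Part (4) appears to be new for $F=\Qp$ as well.

The proof in \cite{Ma} uses the $p$-adic exponential, $p$-typical Cartier modules, and Chai's rigidity theorem for $p$-divisible formal groups \cite{ChaiRigidity}. When $F$ has characteristic $p$ there is no exponential, and multiplication by $p$ is zero on every formal module in sight. Sections \ref{sec:ST} and \ref{sec:descent} replace these tools. We do use $\cO$-module versions of several steps of \cite{Ma}: the integrality of maps to a Honda module, the periods $\Phi(\alpha y)$ below, their comparison with displacements at each finite Taylor order, the matrix-spanning argument on the Fargues--Fontaine curve, and the final reductions to curves and to the period map.

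The proof has five steps. Fix $u\in\Sigma_s$, and put $r=n-s$ and $Q=q^s$.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Periods of Tate vectors.}
An isomorphism $X_u\simeq H_s$ over $C$ induces a map $\Phi$ between the universal covers of $H_n$ and $H_s$, with kernel $\cT_u$. A basis $y_1,\ldots,y_r$ of $\cT_u$ gives an $F$-linear map
\[
\lambda:D\longrightarrow H_s(\m)^r,\qquad \lambda(\alpha)=\bigl(\Phi(\alpha y_j)\bigr)_j.
\]

\item \emph{Serre--Tate coordinates.}
There is an invertible formal change of variables $\Lambda$ such that $\lambda(g)$ has the asymptotic expansion $\Lambda(x_g)$ as $g\to1$. No convergence of $\Lambda$ is needed.

\item \emph{Frobenius descent.}
Take $g$ close to $1+\pi^N\alpha$. An equation for the orbit becomes a formal series that vanishes asymptotically at the powers $\lambda(\alpha)^{Q^N}$. A Moore determinant turns this into an exact equation for the points $\lambda(\alpha)$, with coefficients in $\F_Q$. Since these points form an $\cO$-module, they then satisfy a linear relation over $\cO_{D_s}$.

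\item \emph{Excluding linear relations.}
Quasi-logarithms convert such a relation into an identity between $n\times n$ matrices. Semistability of $\cO(1/n)$ rules it out for one point. For two points of the same height it forces $\cT_u=\cT_{u'}$.

\item \emph{Invariant ideals.}
Density at a suitable valued point classifies the stable primes of $A$. The Gross--Hopkins period map handles the primes of $R$ not containing $\pi$.
\end{enumerate}

\subsection*{Statement on AI Use}

This paper, including its proofs, was written by an AI system.

\section{The stabilizer action and universal covers}\label{sec:covers}

We use the following standard facts from \cite{Drinfeld,GH}. If a one-dimensional formal $\cO$-module over a field extension of $\F_q$ has height $s$, then its $\pi$-series is a power series in $T^{q^s}$, and it becomes isomorphic to $H_s$ over an algebraic closure. For $g\in\cO_D^\times$, the universal property of $X$ gives a unique pair consisting of an $\breve\cO$-automorphism $g^*$ of $R$ and an isomorphism $j_g:g^*X\to X$ lifting $g$. Specializing at $u$ gives the point $u^g$ and an isomorphism over $\cO_C$
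\[
j_g:X_{u^g}\longrightarrow X_u,\qquad j_g\equiv g\pmod{u_1,\ldots,u_{n-1}}.
\]
For a tuple $z$, we write $|z|$ for the largest absolute value of an entry. For a power series $f$, we write $f^{<J}$ for the sum of its terms of total degree less than $J$.

\begin{lemma}[Continuity]\label{lem:continuity}
If $g\in1+\pi^M\cO_D$ with $M\geq1$, then $g^*\equiv\mathrm{id}$ modulo $\m_R^M$, and $j_g\equiv T$ modulo $(\m_R,T)^M$. In particular, at every point $u$ we have $x_g\to0$ and $j_g\to T$ coefficientwise as $g\to1$.
\end{lemma}

\begin{proof}
Write $g=1+\pi^M\alpha$ and lift $\alpha$ to a series $\widetilde\alpha\in TR[[T]]$. For $i\geq1$, the map $[\pi]_X$ sends series with coefficients in $\m_R^i$ to series with coefficients in $\m_R^{i+1}$. Hence $[\pi^M]_X\circ\widetilde\alpha$ is an endomorphism of $X$ modulo $\m_R^M$. It lies in $(\m_R,T)^M$. So $T+_X[\pi^M]_X(\widetilde\alpha(T))$ is an automorphism of $X$ modulo $\m_R^M$ lifting $g$. The uniqueness of $(g^*,j_g)$ over $R/\m_R^M$ gives both congruences.
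\end{proof}

Put $V_h=H_h(\m)$. Multiplication by $\pi$ on $V_h$ is the bijection $w\mapsto w^{q^h}$. So $V_h$ is a vector space over $D_h$ and is its own universal cover. We abbreviate $V=V_n$.

\begin{lemma}[Projection from the universal cover]\label{lem:cover}
Let $u\in\m^{n-1}$, and let $I\subset\m$ be a principal ideal containing its coordinates.
\begin{enumerate}[label=(\roman*)]
\item The limit
\[
\pr_u(w)=\lim_{m\to\infty}[\pi^m]_u\bigl(w^{q^{-nm}}\bigr)
\]
exists uniformly on $V$ and defines an $\cO$-linear map $V\to X_u(\m)$. It is unchanged if $w^{q^{-nm}}$ is replaced by any $z_m$ congruent to it modulo $I$.
\item The map $w\mapsto(\pr_u(\pi^{-m}w))_{m\geq0}$ is a bijection from $V$ onto the set of sequences $(z_m)$ in $\m$ with $[\pi]_u(z_{m+1})=z_m$.
\item For $g\in\cO_D^\times$ we have $j_g\circ\pr_{u^g}=\pr_u\circ g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pi-series}, $[\pi]_u(T)$ is divisible by $T^q$. Applying this to the difference $z-_{X_u}z'$ shows that
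\begin{equation}\label{eq:contract}
z\equiv z'\pmod I\quad\Longrightarrow\quad
[\pi^m]_u(z)\equiv[\pi^m]_u(z')\pmod{I^{q^m}}.
\end{equation}
The module structures of $X_u$ and $H_n$ agree modulo $I$. Together with \eqref{eq:contract}, this proves (i), and it shows that $\pr_u(w)\equiv w$ modulo $I$.

A sequence as in (ii) satisfies $z_{m+1}^{q^n}\equiv z_m$ modulo $I$. So $w=\lim z_m^{q^{nm}}$ exists, and $w^{q^{-nm}}\equiv z_m$ modulo $I$. By (i), this construction is inverse to the map in (ii).

The coordinates of $u^g$ also lie in $I$. We have $j_g([\pi^m]_{u^g}(z))=[\pi^m]_u(j_g(z))$ and $j_g(z)\equiv g(z)$ modulo $I$. Taking $z=\pi^{-m}w$ and passing to the limit proves (iii).
\end{proof}

Now fix $u\in\Sigma_s$, and put $r=n-s$ and $Q=q^s$. Over the domain $A/J_{s-1}$ the module $X$ has generic height $s$, so
\[
[\pi]_X(T)=P(T^Q),\qquad P(Y)=u_sY+\cdots\in(A/J_{s-1})[[Y]].
\]
The specialization $P_u$ reduces to $Y^{q^r}$ modulo $\m$. It is a homomorphism from a Frobenius twist of $X_u$ to $X_u$. Comparing invariant differentials shows that its derivative is $u_s$ times a unit. By Weierstrass preparation, $[\pi]_u$ is therefore surjective on $\m$, and its kernel has $q^r$ elements.

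By Lemma \ref{lem:cover}(ii), the map $\pr_u$ is surjective and its kernel is the Tate module of $X_u(\m)$, which is free of rank $r$ over $\cO$. Choose a basis $y_1,\ldots,y_r$ of this kernel, and put
\[
\cT_u=Fy_1\oplus\cdots\oplus Fy_r\subset V,\qquad y_{j,m}=\pr_u(\pi^{-m}y_j).
\]
The points $y_{j,1}$ form an $\F_q$-basis of the $\pi$-torsion of $X_u(\m)$.

Choose an isomorphism $\phi=\sum_{d\geq1}a_dT^d:X_u\to H_s$ over $C$. The identity $\phi\circ[\pi]_u=\phi^Q$ reads $\phi(P_u(Y))=\sum a_d^QY^d$. Its coefficients give equations
\begin{equation}\label{eq:igusa}
a_d^Q-u_s^d\,a_d=\sum_{e<d}c_{d,e}(u)\,a_e\qquad(d\geq1),
\end{equation}
where $c_{d,e}\in A/J_{s-1}$ is the coefficient of $Y^d$ in $P^e$.

\begin{lemma}\label{lem:Phi}
The series $\phi$ has coefficients in $\cO_C$. The map
\[
\Phi=\phi\circ\pr_u:V\longrightarrow V_s
\]
is $F$-linear and surjective, and its kernel is $\cT_u$.
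\end{lemma}

\begin{proof}
The equations \eqref{eq:igusa} are monic in $a_d$, so integrality follows by induction on $d$. Thus $\Phi$ is defined. It is an $\cO$-linear map between $F$-vector spaces, so it is $F$-linear and kills $\cT_u$.

Since $a_1\neq0$, the map $\phi$ is a bijection between two small discs about $0$. The image of $\Phi$ is then an $F$-subspace containing a disc, so it is all of $V_s$. If $\Phi(w)=0$, the points $\pr_u(\pi^Nw)$ tend to $0$ and are killed by $\phi$. They vanish for large $N$, so $w\in\cT_u$.
\end{proof}

Define the $F$-linear map
\begin{equation}\label{eq:lambda}
\lambda:D\longrightarrow V_s^r,\qquad
\lambda(\alpha)=\bigl(\Phi(\alpha y_1),\ldots,\Phi(\alpha y_r)\bigr).
\end{equation}
It satisfies $\lambda(1)=0$. Since $\cO_D$ is finitely generated over $\cO$, there is $\rho\in|C^\times|$ with $\rho<1$ such that $|\lambda(\alpha)|\leq\rho$ for all $\alpha\in\cO_D$.

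\section{Serre--Tate coordinates and stabilizer displacements}\label{sec:ST}

Let $x=(x_s,\ldots,x_{n-1})$ be displacement coordinates at $u$ along the stratum. The next lemma is a version, over $\cO_C$, of the Drinfeld--Katz construction of Serre--Tate coordinates \cite{Katz}.

\begin{lemma}\label{lem:b}
There are series $b_1,\ldots,b_r\in\cO_C[[x]]$ without constant term such that
\[
b_j(x)=\pr_{u+x}(y_j)\qquad(x\in\m^r).
\]
The Jacobian matrix of $b=(b_1,\ldots,b_r)$ at $0$ is invertible over $C$.
\end{lemma}

\begin{proof}
Put $b_{j,m}(x)=[\pi^m]_{u+x}(y_{j,m})\in\cO_C[[x]]$. This series vanishes at $x=0$. We have $[\pi]_{u+x}(y_{j,m+1})\equiv y_{j,m}$ modulo $(x)$. The argument for \eqref{eq:contract}, applied in $\cO_C[[x]]$, gives
\[
b_{j,m+1}\equiv b_{j,m}\pmod{(x)^{q^m}}.
\]
Let $b_j$ be the limit. The coefficients are integral, so the convergence also holds at every point of $\m^r$. Since $y_{j,m}\equiv\pi^{-m}y_j$ modulo the coordinates of $u$, Lemma \ref{lem:cover}(i) identifies $b_j(x)$ with $\pr_{u+x}(y_j)$.

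The series $b_j$ and $b_{j,1}$ have the same linear term. Suppose that a nonzero vector $\xi=(\xi_s,\ldots,\xi_{n-1})$ lies in the kernel of the Jacobian, and scale it so that $|\xi|=1$. Put
\[
\Delta(Y)=\sum_{i=s}^{n-1}\xi_i\,\frac{\partial P}{\partial u_i}\Big|_u(Y)\in\cO_C[[Y]].
\]
Let $X'=X_{u+\epsilon\xi}$, a formal module over $\cO_C[\epsilon]/(\epsilon^2)$. For a $\pi$-torsion point $z$ of $X_u(\m)$ we have
\[
[\pi]_{X'}(z)=\epsilon\,\Delta(z^Q).
\]
The map $[\pi]_{X'}$ kills $\epsilon\cO_C$, so the left side is an $\cO$-module homomorphism in $z$. It vanishes on the basis $y_{j,1}$ by the choice of $\xi$. Hence it vanishes on all $\pi$-torsion points, and $\Delta$ has at least $q^r$ zeros in $\m$.

Let $i$ be the least index for which $\xi_i$ is a unit. By \eqref{eq:pi-series}, the reduction of $\Delta$ modulo $\m$ has order exactly $q^{i-s}$. So $\Delta$ has at most $q^{i-s}<q^r$ zeros in $\m$, a contradiction.
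\end{proof}

\begin{proposition}[Asymptotic expansion of the periods]\label{prop:expansion}
There is $\Lambda\in C[[x]]^r$, with zero constant term and invertible linear term, such that for every $J\geq2$
\begin{equation}\label{eq:expansion}
\lambda(g)=\Lambda^{<J}(x_g)+O\bigl(|x_g|^J\bigr)
\qquad\text{as }g\to1\text{ in }\cO_D^\times.
\end{equation}
In particular $|x_g|=O(|\lambda(g)|)$.
\end{proposition}

\begin{proof}
Consider the first $d$ equations \eqref{eq:igusa} with $u+x$ in place of $u$. Their Jacobian with respect to $a_1,\ldots,a_d$ is triangular, with diagonal entries $-u_s^e\neq0$ at $x=0$. The analytic implicit function theorem gives convergent series $a_1(x),\ldots,a_d(x)$ with $a_e(0)=a_e$. Their graph contains every solution sufficiently close to $(0,a_1,\ldots,a_d)$. The radius of convergence may shrink as $d$ grows. Define the formal series
\[
\Lambda_j(x)=\sum_{d\geq1}a_d(x)\,b_j(x)^d.
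\]
The linear term of $\Lambda$ is $a_1$ times that of $b$, so it is invertible.

Put $\phi^g=\phi\circ j_g:X_{u^g}\to H_s$. Its coefficients $a_d^g$ lie in $\cO_C$ and solve \eqref{eq:igusa} at the point $u^g$. By Lemma \ref{lem:continuity} they tend to $a_d$ as $g\to1$. Hence $a_d^g=a_d(x_g)$ for all $d<J$ once $g$ is close enough to $1$.

Lemmas \ref{lem:b} and \ref{lem:cover}(iii) give the exact identity
\[
\phi^g\bigl(b_j(x_g)\bigr)=\phi\bigl(j_g(\pr_{u^g}(y_j))\bigr)=\Phi(gy_j).
\]
Since $|b_j(x_g)|\leq|x_g|$ and $\phi^g$ is integral, it follows that
\[
\Bigl|\Phi(gy_j)-\sum_{d<J}a_d(x_g)\,b_j(x_g)^d\Bigr|\leq|x_g|^J.
\]
The finite sum is the value of a convergent series that agrees with $\Lambda_j$ in degrees less than $J$. This proves \eqref{eq:expansion}. The last assertion is the case $J=2$, combined with $x_g\to0$.
\end{proof}

\section{Frobenius descent and linear relations}\label{sec:descent}

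In this section $Z=(Z_1,\ldots,Z_d)$ is a tuple of variables. Powers of a tuple are taken entry by entry, and $\mathbf B$ denotes the closed polydisc $|Z|\leq\rho$, where $\rho\in|C^\times|$ and $\rho<1$.

\subsection{From asymptotic equations to exact ones}

\begin{lemma}[Frobenius descent]\label{lem:descent}
Let $0\neq E\in C[[Z]]$ and let $\Gamma\subset\mathbf B(C)$. Suppose that for every $z\in\Gamma$ and every $J\geq2$,
\[
E^{<J}\bigl(z^{Q^N}\bigr)=O\bigl(\rho^{JQ^N}\bigr)\qquad(N\to\infty).
\]
Then some nonzero series $E_0\in\F_Q[[Z]]$ vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
Choose an $\F_Q$-linear map $\tau:C\to\F_Q$ that is nonzero on some coefficient of $E$. Let $E_0\neq0$ be obtained by applying $\tau$ to all coefficients.

Fix $z\in\Gamma$, and fix $J$ large enough that $E^{<J}\neq0$. Write $E^{<J}=\sum_{i=1}^ec_iE_i$, where $E_i\in\F_Q[Z]$ and the $c_i\in C$ are linearly independent over $\F_Q$. Put
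\[
w_i=E_i(z),\qquad \sigma_N=E^{<J}\bigl(z^{Q^N}\bigr)=\sum_ic_iw_i^{Q^N}.
\]
Then
\[
\sigma_{N+l}^{Q^{-l}}=\sum_ic_i^{Q^{-l}}w_i^{Q^N}\qquad(0\leq l<e).
\]
Each left side is $O(\rho^{JQ^N})$. The Moore matrix $(c_i^{Q^{-l}})$ is invertible, because the $c_i$ are independent over $\F_Q$, and it does not depend on $N$. Hence $|w_i|^{Q^N}=O(\rho^{JQ^N})$. Taking $Q^N$-th roots and letting $N\to\infty$ gives $|w_i|\leq\rho^J$.

Now $E_0^{<J}(z)=\sum_i\tau(c_i)w_i$, and the remaining terms of $E_0(z)$ have absolute value at most $\rho^J$. So $|E_0(z)|\leq\rho^J$ for all large $J$, and $E_0(z)=0$.
\end{proof}

By a \emph{linear form} on $V_s^d$ we mean a map $z\mapsto\sum_j\delta_jz_j$ with $\delta_j\in\cO_{D_s}$, the sum being taken in $V_s$. The next lemma takes the place of the rigidity theorem of \cite{ChaiRigidity}.

\begin{lemma}[Linearity]\label{lem:linear}
Let $\Gamma\subset\mathbf B(C)$ be an $\cO$-submodule of $V_s^d$. If a nonzero series $E_0\in\cO_C[[Z]]$ vanishes on $\Gamma$, then so does a nonzero linear form.
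\end{lemma}

\begin{proof}
The formal module $H_s^d$ makes $\mathbf B$ an affinoid group with an action of $\cO$. Let $G\subset\mathbf B$ be the reduced Zariski closure of $\Gamma$. It is stable under $\cO$ and under translation by $\Gamma$. For $z\in G(C)$ we thus have $z+\Gamma\subset G$, and so $z+G\subset G$. Hence $G(C)$ is an $\cO$-submodule.

The singular locus of a reduced affinoid over an algebraically closed field is a proper Zariski closed subset; see \cite{Conrad}. So $G$ is smooth at some point of $\Gamma$, and by translation it is smooth at $0$. Its dimension $e$ at $0$ is less than $d$, because $E_0$ vanishes on $G$.

After a permutation of the coordinates, $G$ is near $0$ the graph of convergent series in $Z_1,\ldots,Z_e$. In particular $Z_d=\psi(Z_1,\ldots,Z_e)$ on $G$ near $0$. Since $G(C)$ is a submodule, $\psi$ is a homomorphism of formal $\cO$-modules $H_s^e\to H_s$ over $C$. It is therefore a linear form. The nonzero linear form $h=Z_d-_{H_s}\psi$ vanishes on all points of $\Gamma$ close to $0$. For any $z\in\Gamma$ and large $N$ we get $\pi^Nh(z)=h(\pi^Nz)=0$, so $h(z)=0$.
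\end{proof}

\subsection{Application to orbits}

Let $\g\subset\cO_D$ be the $\cO$-module of elements of reduced trace zero. For $\alpha\in\g$ and $N\geq1$, the reduced norm of $1+\pi^N\alpha$ lies in $1+\pi^{2N}\cO$. The norm from an unramified maximal subfield of $D$ is surjective on each group of principal units. Multiplying by a suitable unit of that subfield, we obtain elements
\begin{equation}\label{eq:gN}
g_N(\alpha)=1+\pi^N\alpha+\pi^{2N}\beta_N\in\SL_1(D),\qquad\beta_N\in\cO_D.
\end{equation}
They lie in $U$ for large $N$. The map $\lambda$ is $F$-linear, it kills $1$, and $\pi$ acts on $V_s$ as the $Q$-th power. Hence, using Proposition \ref{prop:expansion} for the second estimate,
\begin{equation}\label{eq:growth}
\bigl|\lambda(g_N(\alpha))-\lambda(\alpha)^{Q^N}\bigr|\leq\rho^{Q^{2N}},
\qquad
|x_{g_N(\alpha)}|=O\bigl(\rho^{Q^N}\bigr).
\end{equation}

We now allow several points of the same stratum $\Sigma_s$. Concatenating their displacements $x_g$, their maps $\lambda$ and their series $\Lambda$ gives tuples of some length $d$. For these, \eqref{eq:expansion} and \eqref{eq:growth} still hold, with a common $\rho$.

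\begin{proposition}[An equation gives a linear relation]\label{prop:relation}
Let $f\neq0$ be a convergent series in $d$ variables. Suppose that
\[
f\bigl(x_{g_N(\alpha)}\bigr)=O\bigl(\varepsilon^{Q^N}\bigr)
\qquad\text{for all }\alpha\in\g\text{ and all }\varepsilon>0.
\]
Then a nonzero linear form vanishes on $\lambda(\g)\subset V_s^d$.
\end{proposition}

\begin{proof}
Put $E=f\circ\Lambda^{-1}$, a nonzero formal series. The series $E^{<J}\circ\Lambda^{<J}-f$ is convergent and has order at least $J$. Polynomials are Lipschitz near $0$, so \eqref{eq:expansion} gives
\[
E^{<J}(\lambda(g))=f(x_g)+O\bigl(|x_g|^J\bigr).
\]
Take $g=g_N(\alpha)$. The hypothesis and \eqref{eq:growth} yield
\[
E^{<J}\bigl(\lambda(\alpha)^{Q^N}\bigr)=O\bigl(\rho^{JQ^N}\bigr).
\]
Now apply Lemmas \ref{lem:descent} and \ref{lem:linear} to $\Gamma=\lambda(\g)$.
\end{proof}

\section{Quasi-logarithms and the exclusion of linear relations}

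\subsection{The Fargues--Fontaine curve}

An \emph{untilt} of $C$ is a complete algebraically closed extension $K$ of $F$ together with an identification $K^\flat=C$ over $\F_q$. It comes with a multiplicative map $\sharp:C\to K$, and we normalize absolute values by $|a^\sharp|=|a|$. The map $\sharp$ induces a ring homomorphism $\cO_C\to\cO_K/\pi$ and identifies the residue fields over $\F_q$. It is uniformly continuous on $\cO_C$, and
\begin{equation}\label{eq:sharp}
(a_1+\cdots+a_e)^\sharp=\lim_{m\to\infty}\Bigl(\sum_i\bigl(a_i^{1/q^m}\bigr)^\sharp\Bigr)^{q^m}
\end{equation}
uniformly for $a_i\in\cO_C$. If $F$ has characteristic $p$, an untilt is simply a continuous $\F_q$-embedding $F\to C$, and $\sharp$ is the identity.

For an untilt $K$ and $0\leq i<h$, define the quasi-logarithm
\[
\ell_{h,i}:V_h\longrightarrow K,\qquad
\ell_{h,i}(w)=\sum_{m\in\mathbf Z}\pi^{-m}\bigl(w^{q^{hm+i}}\bigr)^\sharp.
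\]
Let $\XFF$ be the Fargues--Fontaine curve of $(F,C)$. We use the following results, which hold in both characteristics; see \cite{FF} and \cite[Sections II.1--II.2]{FS}.
\begin{enumerate}[label=(FF\arabic*),leftmargin=*]
\item $\XFF$ is a connected regular Noetherian scheme of dimension one, with $H^0(\XFF,\cO_{\XFF})=F$. Every closed point comes from an untilt and has degree one, and principal divisors have degree zero.
\item The bundle $\cO(1/h)$ is semistable of rank $h$ and degree one.
\item The map $w\mapsto\sum_{m\in\mathbf Z}\pi^{-m}[w^{q^{hm}}]$ is an $F$-linear isomorphism $V_h\to H^0(\XFF,\cO(1/h))$. In a suitable basis of the fiber at the point given by $K$, the section attached to $w$ has value $(\ell_{h,0}(w),\ldots,\ell_{h,h-1}(w))$.
\end{enumerate}
Statement (FF3) is the Lubin--Tate description of $H^0(\cO(1))$ for the unramified extension of $F$ of degree $h$, pushed forward to $\XFF$. It shows that each $\ell_{h,i}$ is $F$-linear. It also shows that
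\begin{equation}\label{eq:separate}
\ell_{h,i}(w)=0\text{ for all $i$ and all untilts $K$}\quad\Longrightarrow\quad w=0.
\end{equation}

\begin{lemma}\label{lem:independent}
For every untilt $K$, the vectors $(\ell_{n,i}(y_j))_{0\leq i<n}\in K^n$, for $1\leq j\leq r$, are linearly independent.
\end{lemma}

\begin{proof}
Let $\mathcal S\subset\cO(1/n)$ be the saturation of the subsheaf generated by $y_1,\ldots,y_r$, and let $r'\leq r<n$ be its rank. Semistability gives $\deg\mathcal S\leq r'/n<1$, so $\deg\mathcal S\leq0$. Choose $r'$ of the $y_j$ that are generically independent. Their wedge product is a nonzero section of $\det\mathcal S$, so it has no zeros. Thus they trivialize $\mathcal S$, and $H^0(\mathcal S)$ has dimension $r'$ over $F$. This space contains all the $y_j$, so $r'=r$. The $y_j$ therefore form a basis of a subbundle, and they are independent in every fiber.
\end{proof}

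\subsection{Linear functions on the universal cover}

Fix an untilt $K$. Let $\cA$ be the algebra of functions $\m\to K$ that are, on every closed disc $|w|\leq\eta<1$, uniform limits of finite sums
\[
\sum_ec_e(w^e)^\sharp,\qquad c_e\in K,\quad e\in\mathbf Z[1/p],\quad e\geq0.
\]
For $\eta\in|C^\times|$, the supremum of such a sum on the disc is $\max_e|c_e|\eta^e$. Indeed, after scaling, its reduction is a nonzero polynomial in some $w^{1/p^m}$ over an infinite field. So every element of $\cA$ has a unique expansion $\sum_ec_e(w^e)^\sharp$ with $|c_e|\eta^e\to0$, and the same formula gives its supremum.

Call a map $\psi:\m\to\m$ \emph{admissible} if it is a uniform limit of maps $w\mapsto\psi_0(w^{1/q^m})$ with $m\geq0$ and $\psi_0\in T\cO_C[[T]]$. On a closed disc, such a map is bounded by a constant less than $1$. It is also a uniform limit there of finite sums $\sum a_ew^e$ with $a_e\in\cO_C$. By \eqref{eq:sharp}, the function $(\psi^{q^m})^\sharp$ lies in $\cA$ for every $m\in\mathbf Z$. The series defining $\ell_{h,i}\circ\psi$ converges uniformly on closed discs, so
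\begin{equation}\label{eq:admissible}
\ell_{h,i}\circ\psi\in\cA.
\end{equation}
Every element of $\cO_D$ is admissible. By Lemmas \ref{lem:cover}(i) and \ref{lem:Phi}, so is $\delta\circ\Phi$ for every $\delta\in\cO_{D_s}$.

Let $\cN\subset\cA$ be the subspace of functions that are $\cO$-linear on $V$. The following lemma is an elementary instance of the description of morphisms of Banach--Colmez spaces in \cite{LeBras,ALB}. We prove it directly.

\begin{lemma}\label{lem:N}
The functions $\ell_{n,0},\ldots,\ell_{n,n-1}$ form a $K$-basis of $\cN$.
\end{lemma}

\begin{proof}
They lie in $\cN$, and they are independent because their sets of exponents are disjoint. Let $\Theta=\sum c_e(w^e)^\sharp\in\cN$. The identity $\Theta(w^{q^n})=\pi\Theta(w)$ gives $c_e=\pi c_{q^ne}$. After subtracting $\sum_{i<n}c_{q^i}\ell_{n,i}$, we may therefore assume that $c_e=0$ for all $e\in q^{\mathbf Z}$.

Suppose that $\Theta\neq0$. Fix $0\neq a\in\m$, and scale $\Theta$ to have supremum $1$ on $a\cO_C$. For $z\in\cO_C$, the reduction of $\Theta(az)$ is $\theta(\bar z)$, where $\theta$ is a nonzero polynomial in a $p$-power root of the variable. The exponents of $\theta$ are among those of $\Theta$.

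Modulo $a\m$ we have $az+_{H_n}az'\equiv a(z+z')$, and $[c](az)\equiv\bar c\,az$ for $c\in\cO$. So $\theta$ is an $\F_q$-linear function on an algebraically closed field. All its exponents then lie in $q^{\mathbf Z}$, a contradiction.
\end{proof}

Let $W$ be the dual of $\cN$, and let $\ev:V\to W$ be evaluation. By \eqref{eq:admissible} and Lemma \ref{lem:N}, precomposition with $\cO_D$ preserves $\cN$. This makes $W$ a left module over $D\otimes_FK$ for which $\ev$ is $D$-linear. The algebra $D\otimes_FK$ is simple of dimension $n^2$, and $\dim W=n$. Hence
\begin{equation}\label{eq:split}
D\otimes_FK\simeq\End_K(W).
\end{equation}
Under \eqref{eq:split} the reduced trace becomes the trace, so $\g$ spans the endomorphisms of trace zero.

\subsection{Detection for one and two points}

\begin{proposition}\label{prop:detect}
Let $u,u'\in\Sigma_s$, and mark the objects attached to $u'$ with a prime.
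\begin{enumerate}[label=(\roman*)]
\item No nonzero linear form vanishes on $\lambda(\g)$.
\item If a nonzero linear form vanishes on $(\lambda,\lambda')(\g)$, then $\cT_u=\cT_{u'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together. Suppose that
\begin{equation}\label{eq:linear-relation}
\sum_j\delta_j\Phi(\alpha y_j)+\sum_j\delta'_j\Phi'(\alpha y'_j)=0\qquad(\alpha\in\g),
\end{equation}
with all $\delta'_j=0$ in case (i). By symmetry we may assume that $\delta_1\neq0$.

Fix an untilt $K$ and an index $i<s$. By \eqref{eq:admissible}, the functions
\[
\Theta_j=\ell_{s,i}\circ\delta_j\circ\Phi,\qquad
\Theta'_j=\ell_{s,i}\circ\delta'_j\circ\Phi'
\]
lie in $\cN$. Consider the elements
\[
M=\sum_j\ev(y_j)\otimes\Theta_j,\qquad M'=\sum_j\ev(y'_j)\otimes\Theta'_j
\]
of $W\otimes\cN=\End_K(W)$. Both have square zero, because $\Phi$ kills $\cT_u$ and $\Phi'$ kills $\cT_{u'}$.

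Applying $\ell_{s,i}$ to \eqref{eq:linear-relation} gives $\operatorname{tr}(\alpha(M+M'))=0$ for all $\alpha\in\g$. So $M+M'$ is orthogonal to all endomorphisms of trace zero. The trace pairing on $\End_K(W)$ is nondegenerate in every characteristic, so $M+M'$ is a scalar $c$. If $c\neq0$, then $M'=c-M$ would be both invertible and nilpotent. Hence $M=-M'$.

By Lemma \ref{lem:independent}, some linear functional on $W$ takes the value $1$ on $\ev(y_1)$ and $0$ on the other $\ev(y_j)$. Applying it to the first tensor factor shows that
\[
\Theta_1\in K\Theta'_1+\cdots+K\Theta'_r.
\]
This holds for every $K$ and every $i$.

In case (i), all $\Theta'_j$ vanish, so \eqref{eq:separate} gives $\delta_1\Phi=0$. This is impossible, because $\delta_1$ is invertible on $V_s$ and $\Phi$ is surjective. In case (ii), all $\Theta'_j$ vanish on $\cT_{u'}$, so \eqref{eq:separate} gives $\Phi(\cT_{u'})=0$. Then $\cT_{u'}\subset\cT_u$ by Lemma \ref{lem:Phi}, and both spaces have dimension $r$.
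\end{proof}

\section{Density of orbits}

\begin{theorem}[One point]\label{thm:one}
For $u\in\Sigma_s$, the $U$-orbit of $u$ is analytically dense in $\Sigma_s$.
\end{theorem}

\begin{proof}
Suppose that a nonzero convergent series $f$ vanishes at $x_g$ for all $g\in U$ close to $1$. Then $f(x_{g_N(\alpha)})=0$ for every $\alpha\in\g$ and all large $N$. Proposition \ref{prop:relation} gives a nonzero linear form vanishing on $\lambda(\g)$. This contradicts Proposition \ref{prop:detect}(i).
\end{proof}

\begin{theorem}[Two points]\label{thm:two}
If $u\in\Sigma_s$ and $u'\in\Sigma_{s'}$ satisfy $\cT_u\neq\cT_{u'}$, then the diagonal $U$-orbit of $(u,u')$ is analytically dense in $\Sigma_s\times\Sigma_{s'}$.
\end{theorem}

\begin{proof}
Let $f(x,x')$ converge on a polydisc and vanish at $(x_g,x'_g)$ for all $g\in U$ close to $1$. If $s=s'$, then $f=0$ by Propositions \ref{prop:relation} and \ref{prop:detect}(ii).

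Otherwise we may assume that $s<s'$. Put $Q'=q^{s'}>Q$. By \eqref{eq:growth} for $u'$,
\[
f\bigl(x_{g_N(\alpha)},0\bigr)=O\bigl(|x'_{g_N(\alpha)}|\bigr)=O\bigl((\rho')^{(Q')^N}\bigr).
\]
This is $O(\varepsilon^{Q^N})$ for every $\varepsilon>0$. Propositions \ref{prop:relation} and \ref{prop:detect}(i), applied to the single point $u$, give $f(x,0)=0$.

For $g\in U$ close to $1$, re-expand $f$ at $(x_g,x'_g)$ and repeat this argument with the pair $(u^g,u'^g)$. It shows that $f(x,x'_g)=0$ for $x$ near $x_g$, hence for all $x$ in the polydisc. So every coefficient of $f$, viewed as a series in $x$, vanishes at all these points $x'_g$. Theorem \ref{thm:one} for $u'$ gives $f=0$.
\end{proof}

\section{Classification of the invariant ideals}

We use the following observation twice. Let $S$ be a complete Noetherian local domain, and let $a\in S$ be a nonzero nonunit. Choose a prime $\mathfrak q$ maximal among those not containing $a$. Then $(S/\mathfrak q)[1/a]$ is a field, so $S/\mathfrak q$ has dimension one and $S/(\mathfrak q,a)$ has finite length.

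\begin{proposition}[The special fiber]\label{prop:special}
Every $U$-stable prime $\mathfrak p\subset A$ is one of the $J_j$.
\end{proposition}

\begin{proof}
We may assume that $\mathfrak p$ is not the maximal ideal $J_{n-1}$. Let $s$ be the least index with $u_s\notin\mathfrak p$, so that $J_{s-1}\subset\mathfrak p$. Apply the observation to $S=A/\mathfrak p$ and $a=u_s$. The resulting quotient is a finite extension of $k[[u_s]]$. It therefore embeds in $\cO_C$, where $C$ is the completed algebraic closure of $k((u_s))$. This gives a point $u\in\Sigma_s$ at which $\mathfrak p$ vanishes.

Since $\mathfrak p$ is stable, it vanishes at $u^g$ for all $g\in U$. Let $f\in\mathfrak p/J_{s-1}$. By Theorem \ref{thm:one}, the series $f(u+x)$ is zero. Translation by $u$ is an automorphism of $\cO_C[[x]]$, so $f=0$. Hence $\mathfrak p=J_{s-1}$.
\end{proof}

Let $L$ be the completed algebraic closure of $\breve\cO[1/\pi]$. The rigid generic fiber of $R$ over $L$ is an open unit ball of dimension $n-1$. Gross and Hopkins \cite{GH} construct, for every local field $F$, an \'etale map from this ball to $\mathbf P^{n-1}_L$; see also \cite{Kohlhaase}. The map is equivariant for $\cO_D^\times$, which acts on $\mathbf P^{n-1}_L$ through a splitting $D\otimes_FL\simeq M_n(L)$.

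\begin{proposition}[The generic fiber]\label{prop:generic}
If $\mathfrak p\subset R$ is a $U$-stable prime and $\pi\notin\mathfrak p$, then $\mathfrak p=0$.
\end{proposition}

\begin{proof}
Apply the observation to $S=R/\mathfrak p$ and $a=\pi$. The resulting quotient is a finite extension of $\breve\cO$, so it gives an $L$-point $v$ of the ball at which $\mathfrak p$ vanishes. Let $f\in\mathfrak p$. Near $v$ the period map is an isomorphism. It carries $f$ to an analytic germ $f_1$ at a point of $\mathbf P^{n-1}(L)$.

Pull $f_1$ back along the orbit map of that point. This gives a germ $f_2$ at the identity of the algebraic group $\SL_1(D)$ over $L$. By stability and Lemma \ref{lem:continuity}, $f_2$ vanishes on all elements of $U$ close to $1$.

The group $\SL_1(D)$ is smooth over $F$. In \'etale coordinates defined over $F$, the germ $f_2$ is thus a convergent series vanishing on a neighborhood of $0$ in $F^{n^2-1}$. Such a series is zero, by the identity theorem applied one variable at a time. The orbit map from $\SL_n$ to $\mathbf P^{n-1}$ is smooth, so $f_1=0$. Hence the Taylor series of $f$ at $v$ vanishes, and $f=0$.
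\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (3) and (4) are Theorems \ref{thm:one} and \ref{thm:two}. The ideals $J_j$ and $I_j$ are prime. They are stable because, by \eqref{eq:pi-series}, they define the loci where the height exceeds a given bound. Proposition \ref{prop:special} therefore gives (1).

Let $I\subset R$ be a $U$-stable proper radical ideal, and let $\mathfrak p$ be a minimal prime over $I$. The stabilizer of $\mathfrak p$ in $U$ has finite index. It is the intersection of the stabilizers of the ideals $\mathfrak p+\m_R^M$, which are open and closed by Lemma \ref{lem:continuity}. So it is closed of finite index, hence open. Propositions \ref{prop:special} and \ref{prop:generic}, applied to this stabilizer, show that $\mathfrak p$ is one of the $I_j$. These ideals are totally ordered, so $I$ has only one minimal prime. Being radical, $I$ equals that prime. This proves (2).
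\end{proof}

\end{document}
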